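\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\coker}{\operatorname{coker}}

\title{The Number of Cyclic Factors in Sandpile Groups\\ of Abelian Cayley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao, Marx-Kuo, McDonald and Yuen proved that the \textbf{sandpile group} of a Cayley graph of $\F_2^r$ has $2^{r-1}-1$ Sylow-$2$ cyclic factors when the generators have nonzero sum, and at least one more otherwise. We find the optimal form of the second statement. There are at least $2^{\lfloor (r-1)/2\rfloor}$ more, with equality exactly when the Gram matrix $MM^T$ of the generating matrix has corank at most one over $\F_2$. The same gap holds for all graphs on which $\F_2^r$ acts freely. We then extend the dichotomy to every finite abelian group and every prime $p$: we find the least possible number of Sylow-$p$ cyclic factors and characterize the Cayley graphs that attain it. The main tools are a Morse lemma in the modular group algebra and the semicontinuity of rank.
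\end{abstract}
\tableofcontents

\section{Introduction and Notation}

All graphs in this paper are finite, connected and loopless, and may have multiple edges. Write $\mu(w,w')$ for the number of edges joining two vertices of a graph $G$. The \emph{Laplacian} $L(G)$ has the vertex degrees on its diagonal and the numbers $-\mu(w,w')$ elsewhere. Its cokernel over $\Z$ is $\Z\oplus K(G)$, where the \emph{sandpile group} $K(G)$ is finite, of order the number $\kappa(G)$ of spanning trees. For a prime $p$, let $d_p(G)$ be the number of cyclic factors of the Sylow-$p$ subgroup of $K(G)$. Equivalently, $d_p(G)+1$ is the corank of $L(G)$ over $\F_p$.

For a Cayley graph of an abelian group whose order is prime to $p$, the number $d_p$ can be read from the eigenvalues \cite{DJ}. We are concerned with the remaining primes. Bai \cite{Bai} showed that the hypercube $Q_r$ has $d_2=2^{r-1}-1$. Gao, Marx-Kuo, McDonald and Yuen \cite{GMMY} considered all Cayley graphs $G(\F_2^r,M)$, where $M$ is an $r\times n$ matrix whose nonzero columns $v_1,\dots,v_n$ span $\F_2^r$. They call $M$ \emph{generic} if $\sum v_i\ne0$. In terms of the \emph{excess}
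\[
e(M)=d_2(G(\F_2^r,M))-(2^{r-1}-1),
\]
they proved that $e(M)=0$ for generic $M$, and that $e(M)\ge 2^{r-\lceil n/2\rceil}$ for non-generic $M$ \cite[Theorems 1.1 and 2.9]{GMMY}. Partial results on the non-generic case had been obtained by Iga et al.\ \cite{IKKY}. The bound is exact for $n=r+1$, but it decays as generators are added, and for $n\ge 2r-1$ it says only that $e(M)\ge1$. Yuen \cite{Yuen} later showed that the excess determines the critical group of an Adinkra with given parameters, and pointed out that no good general description of it was known.

Our first result shows that there is no decay.

\begin{theorem}\label{thm:main}
Let $M$ be non-generic, and let $c$ be the corank of $MM^T$ over $\F_2$. Then
\[
d_2(G(\F_2^r,M))\ \ge\ 2^{r-1}-1+2^{\lfloor (r-1)/2\rfloor},
\]
with equality if and only if $c\le1$. The bound is attained for every $r\ge3$ and every $n\ge r+1$.
\end{theorem}

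A non-generic $M$ always has $n\ge r+1$, so this is optimal for all parameters with $r\ge3$. In Theorem~\ref{thm:exact} we also compute $e(M)$ whenever $c\le 3$. In Proposition~\ref{prop:parity} we determine the parity of $d_2$, which settles a corrected form of \cite[Conjecture 5.1]{GMMY}.

Next we drop the assumption that the graph is a Cayley graph. Suppose that an abelian group $P$ acts on $G$ by automorphisms and freely on the vertices; we say that $P$ \emph{acts freely}. Let $w_1,\dots,w_\nu$ represent the vertex orbits. The quotient $G/P$ has the orbits as vertices, with $\sum_{v\in P}\mu(w_i,vw_j)$ edges between the $i$th and $j$th for $i\ne j$.

\begin{theorem}\label{thm:free}
Let $P=\F_2^r$, $r\ge1$, act freely on $G$, and put $\sigma(G)=\sum_{i}\sum_{v\in P}\mu(w_i,vw_i)\,v\in P$. If $\kappa(G/P)$ is odd and $\sigma(G)\neq0$, then $d_2(G)=2^{r-1}-1$. Otherwise
\[
d_2(G)\ge 2^{r-1}-1+2^{\lfloor (r-1)/2\rfloor}.
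\]
\end{theorem}

This applies, for instance, to every Cayley graph of every finite group that contains $\F_2^r$. The influence of a free action on the number of cyclic factors was studied before by Est\'elyi et al.\ \cite{EKMN}, who showed that a $3$-edge-connected graph with a nonabelian semiregular automorphism group has a noncyclic sandpile group.

Finally we allow any abelian group and any prime. For an abelian $p$-group $P=\bigoplus_i\Z/q_i\Z$, let $T_P$ be the Cartesian product of cycles of lengths $q_i$, where a cycle of length $2$ means a single edge. Thus $T_{\F_2^r}=Q_r$. In Definition~\ref{def:generic} we extend genericity to generating sets of $P$. It is the nonvanishing of one sum of generators when $p=2$, and of certain minors of a Gram matrix when $p$ is odd.

\begin{theorem}\label{thm:abelian}
Let $P$ be a nontrivial finite abelian $p$-group.
\begin{enumerate}
\item[(a)] If $P$ acts freely on $G$, then $d_p(G)\ge d_p(T_P)$.
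\item[(b)] Let $A$ be a finite abelian group with Sylow-$p$ subgroup $P$. A Cayley graph $G=G(A,S)$ has $d_p(G)=d_p(T_P)$ if and only if the projection of $S$ to $P$ is generic and $p\nmid\kappa(G/P)$. Every $A$ has such Cayley graphs.
\end{enumerate}
If $p=2$ and $P$ has exponent $q$, then $d_2(T_P)=|P|/\max\{2,q/2\}-1$.
\end{theorem}

For two further families we find the optimal bound in the non-generic case as well.

\begin{theorem}\label{thm:gap}
Let $S$ be a non-generic generating multiset of $P$, and let $G=G(P,S)$.
\begin{enumerate}
\item[(a)] If $P$ is abelian of order $2^\rho$ and exponent $2$ or $4$, then $d_2(G)\ge 2^{\rho-1}-1+2^{\lfloor(\rho-1)/2\rfloor}$.
\item[(b)] If $P=(\Z/q\Z)^r$ with $q$ a power of an odd prime $p$, then
\[
d_p(G)\ge\dim\F_p[y_1,\dots,y_r]/(y_1^q,\dots,y_r^q,\ y_1^2+\dots+y_{r-1}^2+y_r^4)-1 .
\]
\end{enumerate}
Both bounds are attained for every such $P$.
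\end{theorem}

\begin{rem}
Our method comes from commutative algebra. For $P=(\Z/q\Z)^r$, the number $d_p+1$ of a Cayley graph is a value of the Hilbert--Kunz function of a hypersurface. Enescu and Shimomoto \cite{ES} bounded Hilbert--Kunz multiplicities in odd characteristic by deforming a singularity to a quadric. Castillo-Rey \cite{CR} treated all characteristics, including the equality case for the multiplicity. The comparison with a quadric in Corollary~\ref{cor:bound}, and in Proposition~\ref{prop:odd} when all $q_i$ are equal, is their argument carried out at a single $q$. Our splitting lemmas are versions of the classical Morse lemma, and the calculus of Jordan blocks is that of Han and Monsky \cite{HM}. What we add is the application to sandpile groups, the equality cases at fixed $q$, unequal $q_i$, the treatment of $2$-groups of larger exponent, and the passage to free actions. We prove everything we need from these sources.
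\end{rem}

\subsection{Background and Previous Results}

Let $S$ be a multiset that generates a finite abelian group $A$ and satisfies $S=-S$. The Cayley graph $G(A,S)$ joins $w$ and $w+s$ by as many edges as the multiplicity of $s$. We allow $0\in S$, but it contributes no edges. As in \cite{BKR,GMMY}, we regard the Laplacian as multiplication by
\[
f_S=\sum_{s\in S}(1-x^s)
\]
on the group ring, whose basis elements we write $x^v$ for $v\in A$.

Fix an algebraically closed field $k$ of characteristic $p$. Let $P=\bigoplus_{i=1}^r\Z/q_i\Z$ be a $p$-group with standard generators $e_i$, where $q_1\ge\dots\ge q_r>1$. With $u_i=x^{e_i}-1$ we have
\[
R:=k[P]=k[u_1,\dots,u_r]/(u_1^{q_1},\dots,u_r^{q_r}).
\]
This is a local ring. Its maximal ideal $\m$ is the kernel of the augmentation $\epsilon\colon x^v\mapsto1$. A bar denotes the $k$-linear involution $x^v\mapsto x^{-v}$. For a square matrix $X$ over $R$ put $\ell(X)=\dim_k\coker X$. For $f\in\m$, the number $\ell(f)=\dim_kR/(f)$ counts the Jordan blocks of multiplication by $f$. Since rank is unchanged by field extension,
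\begin{equation}\label{eq:dl}
d_p(G(P,S))+1=\ell(f_S).
\end{equation}
We write $f\sim g$ if a $k$-algebra automorphism of $R$ takes $f$ to $g$. Three elementary facts will be used throughout.
\begin{enumerate}
\item[(F1)] If $a_1,\dots,a_r\in\m$ are linearly independent modulo $\m^2$ and $a_i^{q_i}=0$, then $u_i\mapsto a_i$ defines an automorphism. Indeed, it is a surjective endomorphism of a finite-dimensional algebra.
\item[(F2)] We have $\ell(X+tY)\le\ell(X)$ for all but finitely many $t\in k$, because a minor that is nonzero at $t=0$ has finitely many zeros.
\item[(F3)] Let $R=R'\otimes R''$, and let $f'\in R'$ and $f''\in R''$ be nilpotent. If $f'$ has Jordan blocks of sizes $a_1,a_2,\dots$ on $R'$, then $\ell(f'+f'')=\sum_i\ell((f'')^{a_i})$, where the right side is computed in $R''$. Indeed, a block of size $a$ contributes $R''[T]/(T^a,T+f'')$.
\end{enumerate}
When $f^2=0$, we put
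\[
h(f)=2\ell(f)-\dim R=\dim R-2\dim (f).
\]
This is the number of Jordan blocks of size one. If $f'$ and $f''$ both have square zero and $p=2$, then (F3) gives
\begin{equation}\label{eq:kunneth}
h(f'+f'')=h(f')\,h(f'').
\end{equation}

\section{The Number of 2-Cyclic Factors}\label{sec:two}

In this section $P=\F_2^r$, and we write $R_r=k[u_1,\dots,u_r]/(u_1^2,\dots,u_r^2)$. Every element of $\m$ has square zero, so the last condition in (F1) is automatic. By \eqref{eq:dl},
\[
e(M)=\tfrac12h(f_M),\qquad f_M=\sum_{i=1}^n\Big(1+\prod_j(1+u_j)^{(v_i)_j}\Big).
\]
For nonempty $E\subseteq\{1,\dots,r\}$, the coefficient of $\prod_{j\in E}u_j$ in $f_M$ is
\begin{equation}\label{eq:coeff}
\sum_{i=1}^n\prod_{j\in E}(v_i)_j .
\end{equation}
In particular $M$ is generic exactly when $f_M\notin\m^2$. Any $f\in\m\setminus\m^2$ satisfies $f\sim u_1$ by (F1), so $h(f)=0$. This recovers the generic case of \cite{GMMY}. For the non-generic case we look at the quadratic terms.

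\subsection{Splitting off the Quadratic Part}

\begin{lemma}\label{lem:split}
Let $f=\sum_{i=1}^st_iu_{2i-1}u_{2i}+g$, where $t_i\in k^\times$ and $g\in\m^3$. Then $f\sim\sum_{i=1}^su_{2i-1}u_{2i}+g'$ for some $g'$ that involves only the last $r-2s$ variables and satisfies
\[
g'\equiv g(0,\dots,0,u_{2s+1},\dots,u_r)\pmod{\m^4}.
\]
Moreover $h(f)=2^sh(g')$, where $h(g')$ is computed in $R_{r-2s}$.
\end{lemma}

\begin{proof}
For $s\ge1$, write $f=\alpha u_1u_2+\beta u_1+\gamma u_2+\delta$ with $\alpha,\beta,\gamma,\delta$ free of $u_1$ and $u_2$. Then $\alpha$ is a unit and $\beta,\gamma\in\m^2$. We have
\[
f=(\alpha u_1+\gamma)(u_2+\alpha^{-1}\beta)+(\delta+\alpha^{-1}\beta\gamma).
\]
By (F1) the two factors can replace $u_1$ and $u_2$ as coordinates. The last summand is congruent to $\delta$ modulo $\m^4$, so induction on $s$ gives the first claim. The second follows from \eqref{eq:kunneth}, since $h(u_1u_2)=2$ in $R_2$.
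\end{proof}

Let $\eta_c$ be the minimum of $h(g)$ over all $g\in\m^3\subseteq R_c$.

\begin{lemma}\label{lem:eta}
We have $\eta_0=1$, $\eta_1=2$, $\eta_2=4$, $\eta_3=6$, $\eta_4\ge12$ and $\eta_5\ge20$. Moreover $\eta_{c+2}\ge2\eta_c$ for all $c$.
\end{lemma}

\begin{proof}
For $c\le2$ we have $g=0$. For $c=3$, the element $g$ is a multiple of $u_1u_2u_3$, so $h(g)$ is $6$ if $g\ne0$ and $8$ if $g=0$. For $c=4$ we have $(g)\subseteq kg+\m^4$, so $\dim(g)\le2$.

For $c=5$, let $V$ be the space of linear forms. Then $(g)\subseteq kg+gV+\m^5$. The dimension of the image of $gV$ in $\m^4/\m^5$ is the rank of the form $(a,b)\mapsto gab\in\m^5\cong k$ on $V$. This form is alternating and $\dim V=5$, so its rank is at most $4$. Hence $\dim(g)\le6$.

Finally let $g\in\m^3\subseteq R_{c+2}$. By (F2) and Lemma~\ref{lem:split}, for some $t\ne0$ we have $h(g)\ge h(g+tu_1u_2)=2h(g')\ge2\eta_c$.
\end{proof}

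\begin{corollary}\label{cor:bound}
Every $f\in\m^2\subseteq R_r$ satisfies $h(f)\ge2^{\lceil r/2\rceil}$, that is, $\ell(f)\ge2^{r-1}+2^{\lfloor(r-1)/2\rfloor}$.
\end{corollary}

\begin{proof}
Since $\m^2/\m^3=\bigwedge^2(\m/\m^2)$, a linear change of variables puts the quadratic part of $f$ in the form $\sum_{i\le s}u_{2i-1}u_{2i}$. With $c=r-2s$, the two lemmas give $h(f)\ge2^s\eta_c\ge2^{s+\lceil c/2\rceil}$.
\end{proof}

\subsection{Non-generic Cases}

Let $M$ be non-generic. The diagonal of $MM^T$ is $\sum v_i=0$, so $MM^T$ is alternating and its corank $c$ has the parity of $r$. On $\ker MM^T$ define the trilinear form
\[
\tau(a,a',a'')=\sum_{i=1}^n(a\cdot v_i)(a'\cdot v_i)(a''\cdot v_i)\in\F_2 .
\]
It is alternating, because $\tau(a,a,a')=a^TMM^Ta'=0$. The following theorem refines Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:exact}
Let $M$ be non-generic and put $N=2^{\lfloor(r-1)/2\rfloor}$. Then
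\[
e(M)=\begin{cases}
N&\text{if }c\le1,\\
\frac32N&\text{if }c=3\text{ and }\tau\ne0,\\
2N&\text{if }c=2,\text{ or if }c=3\text{ and }\tau=0.
\end{cases}
\]
If $c\ge4$, then $e(M)\ge3N$ for even $r$ and $e(M)\ge\frac52N$ for odd $r$.
\end{theorem}

\begin{proof}
Replacing $M$ by $UM$ with $U\in GL_r(\F_2)$ does not change the graph up to isomorphism. So we may assume that $MM^T$ consists of $s=(r-c)/2$ diagonal blocks $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ followed by zeros. By \eqref{eq:coeff}, $f_M\equiv\sum_{i\le s}u_{2i-1}u_{2i}$ modulo $\m^3$. Lemma~\ref{lem:split} then gives
\begin{equation}\label{eq:residual}
e(M)=2^{(r-c)/2-1}h(g')
\end{equation}
for some $g'\in\m^3\subseteq R_c$. Again by \eqref{eq:coeff}, the cubic coefficients of $g'$ are the values of $\tau$ on triples from $e_{2s+1},\dots,e_r$.

If $c\le2$, then $h(g')=2^c$. If $c=3$, then $h(g')$ is $6$ or $8$ according as $\tau\ne0$ or $\tau=0$. By Lemma~\ref{lem:eta}, $h(g')\ge12\cdot2^{(c-4)/2}$ for even $c\ge4$, and $h(g')\ge20\cdot2^{(c-5)/2}$ for odd $c\ge5$. Substituting in \eqref{eq:residual} proves the theorem.
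\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the last assertion remains. For $j\ge1$ let $M_j$ be the $j\times j$ identity matrix with the all-ones column $\mathbf 1$ appended. It is non-generic, and the kernel of $M_jM_j^T=I+\mathbf1\mathbf1^T$ lies in the span of $\mathbf1$. Thus $M_j$ has $c\le1$, and $M_2$ has $c=0$. For $n=r+1$ take $M_r$, and for $n=r+2$ take the block sum of $M_2$ and $M_{r-2}$. Appending two equal columns raises $n$ by two and changes neither $\sum v_i$ nor $MM^T$.
\end{proof}

\begin{example}
The graph $K_{4,4}=G(\F_2^3,M_3)$ has $c=1$, so $d_2=3+2=5$. The graph $K_8$ has $c=3$ and $\tau\ne0$, so $d_2=3+3=6$. These agree with $K(K_{4,4})=(\Z/4\Z)^4\oplus\Z/16\Z$ and $K(K_8)=(\Z/8\Z)^6$.
\end{example}

\begin{proposition}\label{prop:parity}
The number $d_2(G(\F_2^r,M))$ is odd unless every nonzero vector occurs in $M$ an odd number of times, in which case it equals $2^r-2$.
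\end{proposition}

\begin{proof}
We have $d_2=2^r-1-\dim(f_M)$. The exceptional case is $f_M=\sum_vx^v=u_1\cdots u_r$, and there $\dim(f_M)=1$. The case $f_M=0$ is clear, so suppose $f_M\notin\m^r$.

Let $\lambda(f)$ be the coefficient of $u_1\cdots u_r$ in $f$. The pairing $\lambda(ab)$ on $R_r$ is nondegenerate, and the orthogonal complement of $\m$ is $\m^r$. So some $b\in\m$ has $\lambda(f_Mb)=\lambda(f_M)$. Then $f=f_M(1+b)$ generates $(f_M)$ and has $\lambda(f)=0$. The form $(a,a')\mapsto\lambda(faa')$ has rank $\dim(f)$. It is alternating, since $\lambda(fa^2)=\epsilon(a)^2\lambda(f)=0$. Hence $\dim(f)$ is even.
\end{proof}

\begin{rem}
In \cite[Conjecture 5.1]{GMMY} the exceptional case is described by the condition that all nonzero eigenvalues have the same $2$-adic valuation. That condition has to be replaced as above: for $r=2$ and multiplicities $1,1,3$, the nonzero eigenvalues are $4,8,8$ while $d_2=2$.
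\end{rem}

\section{Graphs with a Free Action}

Let an abelian $p$-group $P$ act freely on $G$. The vertices span a free $R$-module with basis $w_1,\dots,w_\nu$, on which the Laplacian acts by the matrix
\[
X_{ij}=\sum_{v\in P}L(G)_{vw_i,\,w_j}\,x^v .
\]
Thus $d_p(G)+1=\ell(X)$. The matrix $X$ is \emph{Hermitian}, meaning $X_{ji}=\overline{X_{ij}}$, and $\epsilon(X)$ is the Laplacian of $G/P$ modulo $p$. The next lemma replaces $X$ by a matrix of size one or two.

\begin{lemma}\label{lem:reduce}
\leavevmode
\begin{enumerate}
\item[(a)] There is $f\in\m$ with $\bar f=f$ and $\ell(X)\ge\ell(f)$.
\item[(b)] If $p\nmid\kappa(G/P)$, we can arrange that $\ell(X)=\ell(f)$ and $f\equiv\sum_{i,j}X_{ij}\pmod{\m^2}$.
\item[(c)] If $p\mid\kappa(G/P)$, there is a Hermitian $2\times2$ matrix $Y$ with entries in $\m$ and $\ell(X)\ge\ell(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $\epsilon(X)$ contains $\mathbf1$, and it has dimension at least two exactly when $p\mid\kappa(G/P)$. Let $j=1$ in (a) and (b), and $j=2$ in (c). Choose $U\in GL_\nu(k)$ whose first $j$ columns lie in this kernel. Then
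\[
U^TXU=\begin{pmatrix}Z_{11}&Z_{12}\\Z_{21}&Z_{22}\end{pmatrix}
\]
is Hermitian, where $Z_{11}$ is $j\times j$ and the blocks $Z_{11},Z_{12},Z_{21}$ have entries in $\m$. For all but finitely many $t\in k$, the block $Z_{22}+tI$ is invertible, and by (F2) replacing $Z_{22}$ by it does not increase $\ell$. The resulting matrix has the same cokernel as the Schur complement
\[
Z_{11}-Z_{12}(Z_{22}+tI)^{-1}Z_{21},
\]
which is Hermitian and congruent to $Z_{11}$ modulo $\m^2$. This proves (a) and (c).

For (b), let $U$ be the identity matrix with its first column replaced by $\mathbf1$. Then $Z_{11}=\sum X_{ij}$. Also $\det\epsilon(Z_{22})=\kappa(G/P)\ne0$ in $k$ by the Matrix--Tree Theorem, so we may take $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
For $P=\F_2^r$ the bar is the identity, so Hermitian matrices are symmetric.

Suppose first that $\kappa(G/P)$ is odd, and take $f$ as in Lemma~\ref{lem:reduce}(b). The off-diagonal entries of $X$ cancel in pairs. Hence $f\equiv\sum_iX_{ii}$ modulo $\m^2$, and the linear part of $f$ is $\sum_j\sigma(G)_ju_j$. If $\sigma(G)\ne0$, then $f\sim u_1$ and $\ell(f)=2^{r-1}$. If $\sigma(G)=0$, then Corollary~\ref{cor:bound} applies to $f$.

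Now suppose that $\kappa(G/P)$ is even, and take $Y=\left(\begin{smallmatrix}\alpha&\beta\\\beta&\gamma\end{smallmatrix}\right)$ as in Lemma~\ref{lem:reduce}(c). Its adjugate $Y'=\left(\begin{smallmatrix}\gamma&\beta\\\beta&\alpha\end{smallmatrix}\right)$ arises from $Y$ by permuting rows and columns. Since corank is subadditive on products,
\[
2\ell(\det Y)=\ell(YY')\le\ell(Y)+\ell(Y')=2\ell(Y).
\]
As $\det Y\in\m^2$, Corollary~\ref{cor:bound} finishes the proof.
\end{proof}

\section{Cayley Graphs of Other Abelian Groups}

We return to a general $P=\bigoplus_{i=1}^r\Z/q_i\Z$ with $q_1\ge\dots\ge q_r$. Write a symmetric multiset as $S=S_1\sqcup S_2\sqcup(-S_2)$, where $2s=0$ for all $s\in S_1$.

\begin{definition}\label{def:generic}
For $p=2$, put $m=\max\{1,q_1/4\}$ and $\sigma(S)=\sum_{s\in S_1}s+2\sum_{v\in S_2}v$. We call $S$ \textbf{generic} if $m\,\sigma(S)\ne0$.

For odd $p$, reduce the coordinates of each $v$ modulo $p$ and put $B=\sum_{v\in S_2}vv^T$. We call $B$, and also $S$, \textbf{generic} if one of the following holds.
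\begin{enumerate}
\item[(i)] We have $r=1$ or $q_1>q_2$, and $B_{11}\ne0$.
\item[(ii)] We have $q_1=q_2$, and for each $q\in\{q_1,\dots,q_r\}$ the principal submatrix of $B$ on $\{i:q_i\ge q\}$ is nonsingular.
\end{enumerate}
\end{definition}

Neither $m\,\sigma(S)$ nor $B$ depends on how $S$ is split. For $\F_2^r$ we recover the definition in \cite{GMMY}. The standard generators of $T_P$ are always generic.

The following lemma bounds $\ell$ on a subspace by exhibiting a dense orbit of automorphisms.

\begin{lemma}\label{lem:dense}
Let $R=k[y_1,\dots,y_r]/(y_1^{q_1},\dots,y_r^{q_r})$. For each $i$, let $\fa_i$ be an ideal that contains $y_i$ and all of whose elements satisfy $a^{q_i}=0$. Let $F$ be a polynomial, and put $W=\sum_i\fa_i\,\partial_iF(y)$. Suppose that $F(a_1,\dots,a_r)\in W$ whenever $a_i\in\fa_i$ for all $i$. Then $\ell(f^j)\ge\ell(F(y)^j)$ for all $f\in W$ and $j\ge1$.
\end{lemma}

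\begin{proof}
Evaluation of $F$ is a morphism of affine spaces $\prod\fa_i\to W$. Its differential at $(y_1,\dots,y_r)$ is $(\delta_i)\mapsto\sum\delta_i\,\partial_iF(y)$, which is surjective. So the morphism is dominant. The tuples that are linearly independent modulo $\m^2$ form a nonempty open set, and by (F1) their images satisfy $f\sim F(y)$. Hence the closed condition $\ell(f^j)\ge\ell(F(y)^j)$ holds on a dense subset of $W$.
\end{proof}

\subsection{The Prime 2}

\begin{proposition}\label{prop:even}
Let $p=2$.
\begin{enumerate}
\item[(a)] Every $f\in\m$ with $\bar f=f$ satisfies $\ell(f)\ge|P|/(2m)$.
\item[(b)] We have $\ell(f_S)=|P|/(2m)$ if and only if $S$ is generic.
\item[(c)] If $m=1$, $|P|=2^\rho$ and $S$ is non-generic, then $h(f_S)\ge2^{\lceil\rho/2\rceil}$.
\end{enumerate}
\end{proposition}

\begin{proof}
An element $f$ as in (a) is a linear combination of elements $1+x^s$ with $2s=0$ and elements $x^v+x^{-v}$. Since $4mP=0$, each of these has $(2m)$th power zero, and so $f^{2m}=0$. Thus all Jordan blocks of $f$ have size at most $2m$, which proves (a).

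Equality holds in (a) exactly when all blocks have size $2m$. A block of size $a\le2m$ contributes $\min\{a,m\}\ge a/2$ to $\ell(f^m)$, with equality only for $a=2m$. So equality in (a) is equivalent to $\ell(f^m)=|P|/2$. Now $f_S^m=f_{mS}$ lies in $k[mP]$, over which $R$ is free. The group $mP$ has exponent at most $4$, and $\sigma(mS)=m\,\sigma(S)$. It therefore suffices to prove (b) when $m=1$, which we assume from now on.

Write $P=(\Z/4\Z)^b\oplus(\Z/2\Z)^a$, so that $\rho=a+2b$ and
\[
R=k[u_1,\dots,u_b,z_1,\dots,z_a]/(u_j^4,\ z_i^2).
\]
Consider the ideals
\[
\fb=(u_1^2,\dots,u_b^2),\qquad\fc=\fb+(z_1,\dots,z_a),\qquad W=\fc^2+\fb\m .
\]
The square of any element of $\m$ lies in $\fb$, and the square of any element of $\fc$ is zero. If $2s=0$, then $1+x^s\in\fc$, and the map $s\mapsto1+x^s$ on such elements is additive modulo $\fc^2$. For any $v$, we have $x^v+x^{-v}=x^{-v}(1+x^v)^2\equiv1+x^{2v}$ modulo $\fb\m$. Therefore
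\[
f_S\equiv1+x^{\sigma(S)}\pmod W .
\]

Suppose that some coordinate of $\sigma(S)$ is nonzero. Setting the variables of all other coordinates to zero sends $f_S$ either to $z_i$ or to a unit times $u_j^2$. By Nakayama's lemma, $R/(f_S)$ is generated by one or two elements, respectively, over the subalgebra generated by the other variables. That subalgebra has dimension $|P|/2$ or $|P|/4$, respectively. Hence $\ell(f_S)\le|P|/2$, and equality holds by (a).

Suppose that $\sigma(S)=0$, so that $f_S\in W$. We apply Lemma~\ref{lem:dense} to
\[
F=\sum_{j=1}^bu_j^3+\sum_{i=1}^{\lfloor a/2\rfloor}z_{2i-1}z_{2i},
\]
with the ideal $\m$ attached to each $u_j$ and the ideal $\fc$ attached to each $z_i$. All allowed values of $F$ lie in $W$. The sum of ideals in the lemma is $\fb\m+\sum_{i\le2\lfloor a/2\rfloor}z_i\fc$. This equals $W$, since $W$ is generated by $\fb\m$ and the products $z_iz_{i'}$ with $i<i'$. Thus $h(f_S)\ge h(F)$. In $k[u]/(u^4)$ we have $h(u^3)=2$, so \eqref{eq:kunneth} gives $h(F)=2^{b+\lceil a/2\rceil}=2^{\lceil\rho/2\rceil}$. This proves (c) and completes (b).
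\end{proof}

\subsection{Odd Primes}

For odd $p$ we use the coordinates $y_i=x^{e_i}-x^{-e_i}$, which satisfy $y_i^{q_i}=0$ and $\bar y_i=-y_i$. An element $f$ has $\bar f=f$ exactly when it is \emph{even}, that is, it involves only monomials of even degree. Since $2-x^v-x^{-v}=-x^{-v}(x^v-1)^2$,
\begin{equation}\label{eq:quadratic}
f_S\equiv-\tfrac14\,y^TBy\pmod{\m^3}.
\end{equation}
Let $J_a=k[T]/(T^a)$ denote a Jordan block of size $a$. On $k[y]/(y^q)$, the element $y^2$ has the blocks $J_{(q+1)/2}$ and $J_{(q-1)/2}$.

\begin{lemma}\label{lem:splitodd}
If $f\in\m$ is even and its coefficient of $y_1^2$ is nonzero, then $f\sim y_1^2+g$ for an even element $g$ in $y_2,\dots,y_r$. The quadratic part of $g$ is obtained from that of $f$ by completing the square.
\end{lemma}

\begin{proof}
Lift $f$ to an even polynomial in $k[[y_1,\dots,y_r]]$. By the implicit function theorem there is a unique series $\phi(y_2,\dots,y_r)$ without constant term such that $\partial_1f(\phi,y_2,\dots,y_r)=0$. By uniqueness $\phi$ is odd. Hence $g=f(\phi,y_2,\dots,y_r)$ is even, and $f=\alpha(y_1-\phi)^2+g$ for a unit $\alpha$. Since $q_1$ is the largest of the $q_i$, every element of $\m\subseteq R$ has $q_1$th power zero. So (F1) allows us to replace $y_1$ by $\sqrt\alpha\,(y_1-\phi)$.
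\end{proof}

\begin{proposition}\label{prop:odd}
Let $p$ be odd and $F=y_1^2+\dots+y_r^2$. Every even $f\in\m$ satisfies $\ell(f)\ge\ell(F)$. Equality holds if and only if the symmetric matrix of the quadratic part of $f$ is generic.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:dense} with $\fa_i=(y_i,\dots,y_r)$, so that $W=\m^2$. It gives
\begin{equation}\label{eq:powers}
\ell(f^b)\ge\ell(F^b)\qquad\text{for all }f\in\m^2,\ b\ge1 .
\end{equation}
For the equality case we need one observation. Let $j$ be the last index with $q_j=q$. Let $g\in\m$ be even, involve only $y_j,\dots,y_r$, and have no $y_j^2$ term. Raising to the power $q/p$ is additive and kills $y_{j+1},\dots,y_r$, so
\begin{equation}\label{eq:frob}
g^{q/p}\in\big(y_j^{4q/p}\big).
\end{equation}

\emph{Case 1: $r=1$ or $q_1>q_2$.} Put $q=q_1$. If $f$ has a $y_1^2$ term, then $f\sim y_1^2+g$ as in Lemma~\ref{lem:splitodd}. Here $g^{q/p}=0$ and $q/p\le(q-1)/2$, so (F3) gives $\ell(f)=2|P|/q$. This applies in particular to $F$. If $f$ has no $y_1^2$ term, then \eqref{eq:frob} gives
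\[
\ell(f)\ge\frac pq\,\ell(f^{q/p})\ge\min\{4,p\}\,\frac{|P|}q>\ell(F).
\]

\emph{Case 2: $q_1=q_2$.} By (F1), we may make any invertible linear change among variables with the same $q_i$. If the matrix is generic, we diagonalize its block on the variables with the largest $q_i$ and split them off by Lemma~\ref{lem:splitodd}. The remaining quadratic part is a Schur complement, so its corresponding principal submatrices are again nonsingular. Repeating this gives $f\sim F$.

Suppose that the matrix is not generic. Let $q$ be the largest value whose principal submatrix is singular, and let $j\ge2$ be the last index with $q_j=q$. Split off the variables with $q_i>q$ as above. The remaining quadratic part is singular on the variables with $q_i=q$. Diagonalize it there so that the coefficient of $y_j^2$ is zero. Now add $t\sum y_i^2$, summed over the $i<j$ with $q_i=q$. For suitable $t$ this makes the coefficients of these squares nonzero and, by (F2), does not increase $\ell$. Splitting off these variables too, we obtain
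\begin{equation}\label{eq:degenerate}
\ell(f)\ge\ell(Q+g),\qquad Q=y_1^2+\dots+y_{j-1}^2,
\end{equation}
where $g$ is as in \eqref{eq:frob}.

Put $F'=F-Q$ and $a=(q-1)/2$. By \eqref{eq:powers} in the variables $y_j,\dots,y_r$, we have $\ell(g^b)\ge\ell((F')^b)$ for every $b$. The inequality is strict for $b=a$. Indeed, $(F')^a$ contains the term $y_j^{q-1}\ne0$. On the other hand $a\ge\frac{p-1}2\cdot\frac qp$, so \eqref{eq:frob} gives $g^a\in(y_j^{2(p-1)q/p})=0$. By (F3), the desired inequality $\ell(Q+g)>\ell(F)$ follows once we show that $J_a$ is a Jordan block of $Q$ on the algebra generated by $y_1,\dots,y_{j-1}$.

If $j=2$, then $q=q_1$ and $Q=y_1^2$, so this is clear. Let $j\ge3$. We form tensor products of $k[T]$-modules by letting $T$ act as $T\otimes1+1\otimes T$, and duals by letting $T$ act as $-T^*$. We have $y_1^2+y_2^2\sim y_1y_2$, and the monomial basis shows that $y_1y_2$ has blocks of every size $1,\dots,q_1$. The module defined by $y_3^2+\dots+y_{j-1}^2$ has the direct summand
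\[
V=\bigotimes_{3\le i<j}J_{(q_i+1)/2},
\]
whose dimension is prime to $p$. So it suffices to find $b\le q_1$ such that $J_a$ is a summand of $J_b\otimes V$.

The natural maps $k\to V^*\otimes V\to k$ compose to $\dim V\ne0$. Hence $J_a$ is a summand of $(J_a\otimes V^*)\otimes V$. The module $J_a\otimes V^*$ is killed by $T^{q_1}$, so it is a sum of blocks $J_b$ with $b\le q_1$. By uniqueness of the Jordan form, one of these has the required property.
\end{proof}

\begin{rem}
The number $d_p(T_P)=\ell(F)-1$ can be computed by tensoring Jordan blocks, as in \cite{HM}. For example, if $p=3$ then $J_2\otimes J_2\cong J_1\oplus J_3$, which gives
\[
(J_1\oplus J_2)^{\otimes r}\cong(J_1\oplus J_2)^{\oplus2^{r-1}}\oplus J_3^{\oplus(3^{r-1}-2^{r-1})}.
\]
So generic Cayley graphs of $\F_3^r$ have $d_3=3^{r-1}+2^{r-1}-1$. For $r\ge2$, Theorem~\ref{thm:gap}(b) says that non-generic ones have $d_3\ge3^{r-1}+3\cdot2^{r-2}-1$. When $r=2$, the two values $4$ and $5$ are realized by $K_3\,\square\,K_3$ and $K_{3,3,3}$.
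\end{rem}

\subsection{Proofs of the Remaining Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
By Propositions~\ref{prop:even} and~\ref{prop:odd} and equation~\eqref{eq:quadratic}, the minimum of $\ell(f)$ over $f=\bar f\in\m$ is attained by $f_S$ exactly when $S$ is generic. Since $T_P$ is generic, this minimum is $d_p(T_P)+1$. For $p=2$ it equals $|P|/(2m)$, which is the stated formula. Part (a) now follows from Lemma~\ref{lem:reduce}(a).

For (b), write $A=P\oplus A'$. Then $k[A]$ is a product of copies of $R$ indexed by the characters $\chi\colon A'\to k^\times$. If $f_\chi$ denotes the corresponding component of $f_S$, then
\[
d_p(G)+1=\sum_\chi\ell(f_\chi).
\]
The component at the trivial character is the Laplacian element of the projection of $S$ to $P$. So $d_p(G)=d_p(T_P)$ if and only if this projection is generic and all other $f_\chi$ are units. The scalars $\epsilon(f_\chi)$ are the eigenvalues of $L(G/P)$ over $k$. By the Matrix--Tree Theorem, their product over the nontrivial $\chi$ is $|A'|\,\kappa(G/P)$. This proves the criterion. The Cartesian product of $T_P$ with the complete graph on $A'$ satisfies it.
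\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The bound in (a) is Proposition~\ref{prop:even}(c). For sharpness let $P=(\Z/4\Z)^b\oplus(\Z/2\Z)^a$. As a Cayley graph of $\Z/4\Z$, the graph $K_4$ has $f_S=u^3$ and $h=2$. Take the Cartesian product of $b$ copies of $K_4$ and, if $a\ge1$, the graph $G(\F_2^a,M_a)$. It is non-generic, and $h=2^{b+\lceil a/2\rceil}$ by Theorem~\ref{thm:exact} and \eqref{eq:kunneth}.

In (b), we have $\ell(f_S)\ge\ell(y_1^2+\dots+y_{r-1}^2+g)$ for some $g$ in $y_r$ alone that is divisible by $y_r^4$. This is \eqref{eq:degenerate} for $r\ge2$, and is immediate for $r=1$. By (F3), replacing $g$ by $y_r^4$ does not increase $\ell$, which gives the bound. Every even element of $\m$ with coefficients in $\F_p$ equals $f_S$ for some generating multiset $S$: give each $v\ne0$ a positive multiplicity congruent to minus the coefficient of $x^v$, the same for $v$ and $-v$. Applying this to $y_1^2+\dots+y_{r-1}^2+y_r^4$ shows that the bound is attained.
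\end{proof}

\section{Conclusion and Remaining Conjectures}

We have found the least number of Sylow-$p$ cyclic factors, and the Cayley graphs attaining it, for every finite abelian group. Among abelian $p$-groups, we have found the optimal non-generic bound for those in Theorem~\ref{thm:gap}. For the others we prove that the non-generic value is strictly larger, but we do not determine its minimum.

For $\F_2^r$, equation~\eqref{eq:residual} reduces the excess to a rank computation on a space of dimension $2^c$ in place of $2^r$, but we have no closed formula for $c\ge4$. It would be useful to know how fast the excess must grow with $c$. Lemma~\ref{lem:eta} shows only that $\eta_c$ is at least a constant multiple of $2^{c/2}$, and we expect more.

\begin{conjecture}
For all $c$ we have $\eta_c\ge3^{c/2}$. Consequently $e(M)\ge2^{r/2-1}(3/2)^{c/2}$ for every non-generic $M$.
\end{conjecture}

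The conjecture holds for $c\le5$ by Lemma~\ref{lem:eta}. The inequality $h(g)\ge3^{c/2}$ also holds when $g$ is a homogeneous cubic, by the Euler characteristic argument that Mark \cite{Mark} used for triple cup products. In that case, let $H(t)$ be the Hilbert series of $\operatorname{Ann}(g)/(g)$. Then $H(t)\equiv(1+t)^c$ modulo $1+t^3$, so $h(g)=H(1)\ge|H(e^{i\pi/3})|=3^{c/2}$. We do not know how to control the terms of higher degree.

\end{document}
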